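\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{float}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\andd}{\textsc{And}}
\newcommand{\maj}{\textsc{Maj}}
\newcommand{\any}{\mathsf{ANY}}
\newcommand{\sym}{\mathsf{SYM}}
\newcommand{\acc}{\mathsf{ACC}}
\newcommand{\bo}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\rn}{\{0,1\}}
\newcommand{\ra}{\rightarrow}
\newcommand{\vect}[1]{\overrightarrow{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{\bf A Simple Simultaneous Protocol for Composed Functions}
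\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In the simultaneous Number On the Forehead (NOF) model, each of $k$ players sees all rows but one of a $k \times n$ matrix and sends a single message to a referee. A composed function applies an inner function to each column, then an outer function to the $n$ resulting bits. Hamoudi \cite{Ham18} proved that, over an alphabet of constant size $d$, composed functions with symmetric outer and inner functions have deterministic simultaneous protocols of cost $\log^{\bo{d}} n$, once $k$ is a large enough multiple of $\log n$.

  We give a short proof of this theorem. An induction on the number of players shows that any real function of a column is, modulo one and up to an exponentially small error, a sum of terms each known to some player. Every player then sends one rounded number, and the referee adds them up. This uses fewer players than the original protocol, costs $2^{\bo{d}} \log^2 n$, and works for \emph{arbitrary} inner functions. In an appendix, a variant of the same induction gives cost $\bo{d \log^2(dn)}$ for $k \geq 9d\log(dn)$.

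  \bigbreak\noindent{\bf Keywords:} Communication complexity, Number On the Forehead model, Simultaneous protocols, Composed functions, Approximation modulo one.
\end{abstract}


\section{Introduction}

\subsection{The simultaneous Number On the Forehead model}

In the \textit{Number On the Forehead} model of Chandra, Furst and Lipton \cite{CFL83}, $k$ players evaluate a function $F(x_1,\dots,x_k)$, and player $i$ knows every argument other than $x_i$. We consider its \emph{deterministic simultaneous} version \cite{BKL95,BGKL04}. Each player sends one message, determined by what she sees, to a referee who must output $F(x_1,\dots,x_k)$ from the messages alone. The function $F$ is known to everyone in advance and local computation is free. The \emph{cost} is the worst-case total length of the messages. Logarithms are in base $2$.

\subsection{The log n barrier}

The classical NOF lower bounds, such as the $\Omega(n/4^k)$ bound for Generalized Inner Product \cite{BNS92}, are trivial for $k \geq \log n$. Passing this \emph{$\log n$ barrier} matters even for simultaneous protocols: a function that is hard for every polylogarithmic number of players lies outside $\acc^0$ \cite{Yao90,HG91,BT94,BGKL04}. Efficient protocols in this regime tell us which candidate functions have to be abandoned.

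\subsection{Composed Functions}

Let $\Z_d = \{0,\dots,d-1\}$ with $d \geq 2$. The input is a $k \times n$ matrix $M$ over $\Z_d$, whose row $i$ is hidden from player $i$.

\begin{definition}
  Given $f : \rn^n \ra \rn$ and $\vec{g} = (g_1,\dots,g_n)$ with $g_j : \Z_d^k \ra \rn$, the \emph{composed function} $f \circ \vec{g}$ maps a matrix with columns $C_1,\dots,C_n$ to $f(g_1(C_1),\dots,g_n(C_n))$.
\end{definition}

A function is \emph{symmetric} if permuting its arguments does not change its value. Following \cite{Ham18}, we write $\sym \circ \vect{\any}_{\Z_d}$ for the composed functions with symmetric $f$, and $\sym \circ \vect{\sym}_{\Z_d}$ when the $g_j$ are symmetric too. The case $d = 2^t$ describes boolean matrices cut into blocks of width $t$. It includes the majority of block majorities $\maj \circ \maj_t$, a candidate put forward by Babai \emph{et al.} \cite{BKL95,BGKL04}.

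Efficient protocols for $d = 2$ are due to Grolmusz \cite{Gro94}, Babai \emph{et al.} \cite{BGKL04} and Ada \emph{et al.} \cite{ACFN15}. Chattopadhyay and Saks \cite{CS14} handled larger $d$, using either interaction or shared randomness. Hamoudi \cite{Ham18} removed both for symmetric inner functions. With $D = 2^{\lceil \log d \rceil}$, his main theorem states that $\sym \circ \vect{\sym}_{\Z_d}$ has deterministic simultaneous protocols of cost $4^{4D} \log^{2D} n$ whenever $k \geq 4^D \log n$. Our purpose is to give a simpler proof of this theorem.

\subsection{Summary of Results and Comparison to Previous Proofs}

\subparagraph*{Our results} We obtain a protocol of cost at most $(d+8)2^{d+2} \log^2 n$ for all of $\sym \circ \vect{\any}_{\Z_d}$ when $k \geq 2^{d+1} \log n$ (Theorem \ref{Thm:main}). Hamoudi's theorem follows with its stated constants (Corollary \ref{Cor:ham}). The whole proof is in Sections \ref{Sec:rep} and \ref{Sec:prot}, and it relies on no outside result. Appendix \ref{App:poly}, which is not needed for that proof, makes the dependence on $d$ nearly linear. This answers the question, raised in \cite{Ham18}, of a deterministic simultaneous counterpart to \cite{CS14}.

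\begin{table}[H]
  \centering\small
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{|l|l|l|c|l|}
    \hline
     & Functions & Cost & Simultaneous & Players \\ \hline
    \cite{Gro94} & $\sym \circ \andd$ & $\bo{\log^2 n}$ & No & $k \geq \log n$ \\ \hline
    \cite{ACFN15} & $\sym \circ \vect{\any}_{\Z_2}$ & $\bo{\log^3 n}$ & Yes & $k > 1 + 2\log n$ \\ \hline
    \cite{CS14} & $\sym \circ \vect{\any}_{\Z_d}$ & $\bo{d \log n \log(dn)}$ & No & $k > 1 + d\log(3n)$ \\ \hline
    \cite{Ham18} & $\sym \circ \vect{\sym}_{\Z_d}$ & $4^{4D}\log^{2D} n$ & Yes & $k \geq 4^D \log n$ \\ \hline
    \textbf{Theorem \ref{Thm:main}} & $\sym \circ \vect{\any}_{\Z_d}$ & $(d+8)2^{d+2}\log^2 n$ & Yes & $k \geq 2^{d+1}\log n$ \\ \hline
    \textbf{Theorem \ref{Thm:poly}} & $\sym \circ \vect{\any}_{\Z_d}$ & $\bo{d\log^2(dn)}$ & Yes & $k \geq 9d\log(dn)$ \\ \hline
  \end{tabular}
  \caption{Deterministic protocols for composed functions, where $D = 2^{\lceil \log d \rceil}$.}
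\end{table}

\noindent
\underline{Recovering the column statistics.} The proof in \cite{Ham18}, which is the only earlier one we know, has three ingredients. The first, extending \cite{BGKL04}, lets the referee count the columns of each type up to permutation. It requires showing that a linear system has at most one small nonnegative integral solution, by an induction on $d$ with binomial and entropy estimates. The second is a basis of symmetric polynomials over a prime field. The third is a reduction that duplicates columns according to their coefficients in this basis. We use none of the three, since our referee recovers only the number $\sum_j g_j(C_j)$. We do keep the idea of letting only the first few players speak.

\medskip\noindent
\underline{Splitting into visible terms.} A term that omits some variable can be evaluated by the player who cannot see that variable \cite{HG91}. Chattopadhyay and Saks \cite{CS14} split each $g_j$ into such terms and a remainder that vanishes on the actual input. Their splitting has to suit the input, which is why interaction or randomness is used. We ask only that the remainder be \emph{close to an integer}. One splitting then serves for all inputs.

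\medskip\noindent
\underline{Approximation modulo one.} We take this notion from the torus polynomials of Bhrushundi, Hosseini, Lovett and Rao \cite{BHLR19}, who also add up scaled approximations in order to count (see \cite{OM26} for recent constructions). The closest earlier statement to our Proposition \ref{Prop:rep} is due to Krishan and Vishwanathan \cite{KV26}: every boolean function $g$ of $k$ bits has a torus approximation of degree at most $k-1$ and error $2^{-k-1}$. This is the case $d=2$, $\ell = k$, $G = g/2$ of the proposition. What we add is an induction that works over every alphabet, and its use in a protocol. The successive corrections in that induction are in the spirit of Babai's nearest plane rounding \cite{Bab86}.


\section{Representations Modulo One}
\label{Sec:rep}

For $G : \Z_d^k \ra \R$, let $\norm{G} = \max_x |G(x)|$. When $k = 0$, such a function is a single real number. We identify two functions if the first $\ell$ players can account for their difference modulo one.

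\begin{definition}
  Let $0 \leq \ell \leq k$ and $G, E : \Z_d^k \ra \R$. We write $G \equiv_\ell E$ if
    \[G - E = N + h_1 + \dots + h_\ell\]
  for some $N : \Z_d^k \ra \Z$ and $h_1,\dots,h_\ell : \Z_d^k \ra \R$, where $h_i$ does not depend on the $i$-th variable.
\end{definition}

This relation is preserved when the same function is added to both sides.

\begin{example}
  For $d = 2$ and $\alpha \in \R$ we have $\alpha x_1 \cdots x_k \equiv_k \alpha (x_1 - \frac12) \cdots (x_k - \frac12)$, because every monomial of the difference omits a variable. The right-hand side has norm $|\alpha| 2^{-k}$.
\end{example}

We show that every function can be made exponentially small in this sense. Fixing the $\ell$-th variable cuts $G$ into $d$ slices, and player $\ell$ may subtract a common function $H$ from all of them. We find an $H$ close to every slice by moving all the way to the first slice, then half of the way to the second, a quarter of the way to the third, and so on.

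\begin{proposition}
  \label{Prop:rep}
  Let $0 \leq \ell \leq k$. For every $G : \Z_d^k \ra \R$ there is an $E$ such that $G \equiv_\ell E$ and
    \[\norm{E} \leq \rho_\ell := \tfrac12 \left(1 - 2^{1-d}\right)^\ell.\]
\end{proposition}

\begin{proof}
  We use induction on $\ell$, for all $k \geq \ell$ at once. For $\ell = 0$, subtract from each value of $G$ a nearest integer.

  Let $\ell \geq 1$. For $s \in \Z_d$, the \emph{slice} $G_s : \Z_d^{k-1} \ra \R$ is obtained by fixing the $\ell$-th variable of $G$ to $s$. Put $w_s = 2^{-s}$. By the induction hypothesis we can choose, one after the other, functions $R_0,\dots,R_{d-1}$ of norm at most $\rho_{\ell-1}$ such that
  \begin{equation}
    \label{Eq:choice}
    G_s - \sum_{r < s} w_r R_r \ \equiv_{\ell-1}\ R_s .
  \end{equation}
  Let $H = \sum_{r=0}^{d-1} w_r R_r$. Subtracting $\sum_{r \geq s} w_r R_r$ from both sides of (\ref{Eq:choice}) gives
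  \begin{equation}
    \label{Eq:error}
    G_s - H \ \equiv_{\ell-1}\ E_s, \qquad \text{where } E_s = (1 - w_s) R_s - \sum_{r=s+1}^{d-1} w_r R_r .
  \end{equation}
  Write this as $G_s - E_s = N_s + h_{1,s} + \dots + h_{\ell-1,s} + H$. Let $E$, $N$ and $h_i$ (for $i < \ell$) be the functions with slices $E_s$, $N_s$ and $h_{i,s}$, and let $h_\ell$ have all its slices equal to $H$. These functions witness $G \equiv_\ell E$. Finally, for every $s$,
    \[\norm{E_s} \leq \Big(1 - 2^{-s} + \sum_{r=s+1}^{d-1} 2^{-r}\Big) \rho_{\ell-1} = \left(1 - 2^{1-d}\right) \rho_{\ell-1} = \rho_\ell . \qedhere\]
\end{proof}


\section[Simultaneous Protocol]{Simultaneous Protocol for $\sym \circ \protect\vect{\any}_{\Z_d}$}
\label{Sec:prot}

We first turn representations with small error into a protocol, and then choose how many players speak.

\subsection{The Summation part}

\begin{lemma}
  \label{Lem:prot}
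  Let $1 \leq \ell \leq k$, and suppose that every $G : \Z_d^k \ra \R$ satisfies $G \equiv_\ell E$ for some $E$ with $\norm{E} \leq 1/(8n^2)$. Then every $f \circ \vec{g} \in \sym \circ \vect{\any}_{\Z_d}$ has a deterministic simultaneous NOF protocol of cost $\ell \lceil \log(8n\ell) \rceil$.
\end{lemma}

\begin{proof}
  Since $f$ is symmetric, the referee only needs $S = \sum_{j=1}^n g_j(C_j) \in \{0,\dots,n\}$. Fix in advance, for each $j$, a representation
    \[\frac{g_j}{2n} = N_j + h_{1,j} + \dots + h_{\ell,j} + E_j, \qquad \norm{E_j} \leq \frac{1}{8n^2},\]
  and let $Q = 8n\ell$. Player $i \leq \ell$ can compute $y_i = \sum_{j=1}^n h_{i,j}(C_j)$, which does not depend on row $i$. She sends $m_i = \lfloor Q y_i \rfloor \bmod Q$, using $\lceil \log Q \rceil$ bits. The other players send nothing.

  On the circle $\R/\Z$, the point $S/(2n)$ is within $n \cdot 1/(8n^2) = 1/(8n)$ of $\sum_i y_i$. That sum is at distance less than $\ell/Q = 1/(8n)$ from $\sum_i m_i/Q$. The referee therefore knows $S/(2n)$ on the circle with error less than $1/(4n)$. The possible values $0, \frac{1}{2n}, \dots, \frac{n}{2n}$ are at least $1/(2n)$ apart, so she recovers $S$.
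\end{proof}

\subsection{The Choice of Parameters}

\begin{theorem}
  \label{Thm:main}
  Let $n, d \geq 2$ and $k \geq 2^{d+1} \log n$. Every $f \circ \vec{g} \in \sym \circ \vect{\any}_{\Z_d}$ has a deterministic simultaneous NOF protocol of cost at most $(d+8) 2^{d+2} \log^2 n$.
\end{theorem}

\begin{proof}
  Take $\ell = \lceil 2^{d+1} \log n \rceil \leq k$. Since $1 - u \leq 2^{-u}$ for $u \geq 0$, the error in Proposition \ref{Prop:rep} is $\rho_\ell \leq 1/(2n^4) \leq 1/(8n^2)$, so Lemma \ref{Lem:prot} applies. For the cost, we have $\ell \leq 2^{d+2} \log n \leq 2^{d+2} n$, and hence $\lceil \log(8n\ell) \rceil \leq d + 6 + 2\log n \leq (d+8) \log n$.
\end{proof}

The main theorem of \cite{Ham18} (Theorem 7 of the arXiv version) is a special case.\footnote{The last step of the proof given there bounds $4^{D+(D+1)(2D-2)}$ by $4^{4D}$, which fails for $D \geq 4$. This affects only a factor depending on $d$, and Corollary \ref{Cor:ham} shows that the theorem is true as stated.}

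\begin{corollary}[Hamoudi's theorem]
  \label{Cor:ham}
  Let $n, d \geq 2$, $D = 2^{\lceil \log d \rceil}$ and $k \geq 4^D \log n$. Every $f \circ \vec{g} \in \sym \circ \vect{\sym}_{\Z_d}$ has a deterministic simultaneous NOF protocol of cost at most $4^{4D} \log^{2D} n$.
\end{corollary}

\begin{proof}
  As $D \geq d \geq 2$ and $\log n \geq 1$, we have $2^{d+1} \leq 4^D$, $(d+8)2^{d+2} \leq 4^{d+2} \leq 4^{4D}$ and $\log^2 n \leq \log^{2D} n$. Apply Theorem \ref{Thm:main}.
\end{proof}


\section{Conclusion and Open Problems}

Hamoudi's theorem comes down to one fact: modulo one, each additional player shrinks the error by a factor that depends only on $d$. The symmetry of the inner functions plays no role.

By Theorem \ref{Thm:poly} below, polylogarithmically many players and bits still suffice when $d = \polylog n$. In particular this holds for $\maj \circ \maj_t$ with $t = \polylog n$. Indeed, $\maj_t$ depends only on the Hamming weights of the rows of its block, so one may take $d = t+1$. Our method says nothing when $d$ is much larger than $k$, and composed functions in that range remain candidates for breaking the $\log n$ barrier. We also do not know whether the cost $\bo{\log^2 n}$ can be lowered for constant $d$.


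\appendix

\section{Representations for Large Alphabets}
\label{App:poly}

This appendix proves the following strengthening for large $d$. It is not used in the proof of Theorem~\ref{Thm:main} or Corollary~\ref{Cor:ham}.

\begin{theorem}
  \label{Thm:poly}
  Let $n, d \geq 2$ and $k \geq 9d \log(dn)$. Every $f \circ \vec{g} \in \sym \circ \vect{\any}_{\Z_d}$ has a deterministic simultaneous NOF protocol of cost $\bo{d \log^2(dn)}$.
\end{theorem}

We repeat the induction of Section \ref{Sec:rep} with randomized rounding \cite{RT87}, and control the error as in Azuma's inequality \cite{Azu67}. Randomness serves only to show that a good representation exists.

\begin{proposition}
  \label{Prop:poly}
  Let $1 \leq \ell \leq k$. For every $G : \Z_d^k \ra \R$ there is an $E$ such that $G \equiv_\ell E$ and $\norm{E}^2 \leq \ell d\, (1 - 1/d)^\ell$.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{Prop:poly} implies Theorem \ref{Thm:poly}]
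  Take $\ell = \lceil 9d \log(dn) \rceil \leq k$. Then $\ell \leq 10 d^2 n$ and $(1-1/d)^\ell \leq (dn)^{-9}$, so $\norm{E}^2 \leq 10/(d^6 n^8) \leq 1/(64 n^4)$. Lemma \ref{Lem:prot} gives a protocol of cost $\ell \lceil \log(8n\ell) \rceil = \bo{d \log^2(dn)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:poly}]
  Each setting of the last $k - \ell$ variables can be treated separately, so we assume $k = \ell$. Let $v_\ell = \frac18 (1-1/d)^\ell$. We show by induction on $\ell \geq 0$ that for every $G : \Z_d^\ell \ra \R$ there is a random function $E$, with finitely many outcomes, such that $G \equiv_\ell E$ always holds and
  \begin{equation}
    \label{Eq:mgf}
    \Ex\big[e^{\lambda E(x)}\big] \leq e^{\lambda^2 v_\ell} \qquad \text{for all } x \in \Z_d^\ell \text{ and } \lambda \in \R .
  \end{equation}

  \textbf{Base case.} Here $G$ is a number, with fractional part $\theta$. Let $E = \theta - 1$ with probability $\theta$, and $E = \theta$ otherwise. Hoeffding's lemma \cite{Hoe63} states that a random variable $X$ with mean zero and values in an interval of length $1$ satisfies $\Ex[e^{\lambda X}] \leq e^{\lambda^2/8}$. This gives (\ref{Eq:mgf}).

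  \textbf{Induction step.} Follow the proof of Proposition \ref{Prop:rep} with the weights $w_s = 1/(s+1)$. Given $R_0,\dots,R_{s-1}$, draw $R_s$ from the distribution that the induction hypothesis provides for the left-hand side of (\ref{Eq:choice}). Define $E$ by (\ref{Eq:error}). The proof that $G \equiv_\ell E$ did not use the values of the weights, so it still applies. Conditionally on $R_0,\dots,R_{r-1}$, the function $R_r$ satisfies (\ref{Eq:mgf}) with $v_{\ell-1}$. Averaging over $R_{d-1}, R_{d-2}, \dots, R_s$ in this order, we get for all $x \in \Z_d^{\ell-1}$
    \[\Ex\big[e^{\lambda E_s(x)}\big] \leq \exp\bigg(\lambda^2 v_{\ell-1} \Big((1-w_s)^2 + \sum_{r=s+1}^{d-1} w_r^2\Big)\bigg).\]
  This proves (\ref{Eq:mgf}), because
    \[(1-w_s)^2 + \sum_{r=s+1}^{d-1} w_r^2 \ \leq\ 1 - \frac{1}{s+1} + \sum_{r=s+1}^{d-1} \Big(\frac1r - \frac{1}{r+1}\Big) \ =\ 1 - \frac1d .\]

  \textbf{Choice of an outcome.} Let $\ell \geq 1$ and $\varepsilon = \sqrt{8 \ell d\, v_\ell}$. Markov's inequality and (\ref{Eq:mgf}) with $\lambda = \pm\varepsilon/(2v_\ell)$ give $\Pr[\,|E(x)| \geq \varepsilon\,] \leq 2e^{-\varepsilon^2/(4v_\ell)} = 2e^{-2\ell d}$ for each $x$. There are $d^\ell$ points $x$, and $2 d^\ell e^{-2\ell d} \leq 2e^{-\ell d} < 1$. Hence some outcome satisfies $\norm{E}^2 \leq \varepsilon^2 = \ell d\,(1-1/d)^\ell$.
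\end{proof}

\end{document}
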